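\documentclass[11pt]{article}
\usepackage[top=1in, bottom=1.25in, left=0.9in, right=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[linesnumbered,lined,ruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\GOE}{\mathsf{GOE}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\KA}{K_{\mathsf{AMP}}}
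\newcommand{\KN}{K_{\mathsf{NGD}}}
\newcommand{\FT}{\mathcal{F}_{\mathrm{TAP}}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bD}{\bm{D}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}
\newcommand{\ba}{\bm{a}}
\newcommand{\be}{\bm{e}}
\newcommand{\bg}{\bm{g}}
\newcommand{\m}{\bm{m}}
\newcommand{\br}{\bm{r}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bt}{\bm{\tau}}
\newcommand{\hm}{\widehat{\bm{m}}}
\newcommand{\hy}{\widehat{\bm{y}}}

\begin{document}

\title{Sampling from the Sherrington--Kirkpatrick Gibbs measure\\ via stochastic localization: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
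El Alaoui, Montanari and Sellke showed that, at inverse temperature $\beta<1/2$, a discretization of stochastic localization samples from the Sherrington--Kirkpatrick Gibbs measure in time $O(n^2)$, up to an arbitrarily small error in normalized Wasserstein distance. We give a short, self-contained proof of their theorem, for the same algorithm.

The proof has two ingredients. The mean of the tilted measure nearly solves the TAP equations, by one interpolation and one Gaussian computation. The algorithm's natural gradient step, written in terms of the effective fields, is a Euclidean contraction on all of $\R^n$, so it finds any near-solution of these equations. We use no state evolution, no Bayes optimality of message passing, no analysis of the TAP landscape, and no functional inequality for the Gibbs measure.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\bA\sim\GOE(n)$: the matrix is symmetric, with independent entries $A_{ij}\sim\normal(0,1/n)$ for $i<j$ and $A_{ii}\sim\normal(0,2/n)$. Given an inverse temperature $\beta\ge0$ and a field $\by\in\R^n$, define
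\begin{equation}\label{eq:sk}
\mu_{\bA,\by}(\bx)\propto\exp\Big\{\frac{\beta}{2}\ip{\bx}{\bA\bx}+\ip{\by}{\bx}\Big\}\,,\qquad \bx\in\{-1,+1\}^n\,,
\end{equation}
and let $\m(\bA,\by)$ be the mean of this probability measure. The Sherrington--Kirkpatrick (SK) measure is $\mu_{\bA}=\mu_{\bA,\bm 0}$. The task is to sample from it efficiently for typical $\bA$, with error measured by
\[
W_{2,n}(\mu,\nu)^2=\inf\Big\{\frac1n\E\|\bx-\bx'\|^2:\ \bx\sim\mu,\ \bx'\sim\nu\Big\}\,,
\]
where the infimum ranges over couplings.

El Alaoui, Montanari and Sellke \cite{EMS22} solved this problem in time $O(n^2)$ for $\beta<1/2$, at a time when rapid mixing was known only for $\beta<1/4$ \cite{BB19,EKZ22}. Their algorithm simulates Eldan's stochastic localization process \cite{Eld13},
\begin{equation}\label{eq:sde}
\de\by(t)=\m(\bA,\by(t))\,\de t+\de\overline{\bB}(t)\,,\qquad \by(0)=\bm 0\,,
\end{equation}
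where $\overline{\bB}$ is a Brownian motion. The drift is estimated by approximate message passing (AMP), followed by natural gradient descent (NGD) on the free energy of Thouless, Anderson and Palmer (TAP) \cite{TAP77}.

Their analysis reaches the true mean through AMP. State evolution \cite{BM11} gives the error of AMP in a planted model, and a mutual information argument adapted from \cite{DAM17} shows that this error is optimal. A TAP minimizer is then located near the AMP iterate, a mirror descent analysis shows that NGD converges to it, and an induction keeps the simulated path inside the region where these estimates apply. Celentano's extension to $\beta<1$ \cite{Cel24} and the treatment of mixed $p$-spin models in \cite{EMS25} follow the same scheme.

Other samplers are now known to succeed in total variation. For $\beta<1/2$, Davies, Lee, Sandhu and Shi \cite{DLSS26} combine localization with rejection sampling, using cavity estimates on the covariance and free probability. In the same range, Wang \cite{Wan26} proves that Glauber dynamics mixes in $O(n\log n)$ steps, each of cost $O(n)$. His proof obtains a Poincar\'e inequality from a two-spin estimate and the integrated Bakry--\'Emery criterion, and upgrades it by the theory of localization schemes. The full range $\beta<1$ is treated in \cite{LSS26,DHMR26,HLY26,Ope26}. These results use a stronger metric, but they concern different algorithms, and we use none of them.

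Here we prove the theorem of \cite{EMS22} by comparing the output of NGD directly with the true mean. There are two steps.
\begin{description}
\item[The true mean nearly solves the TAP equations.] Along the localization process, for every $\beta<1$, the vector $\m=\m(\bA,\by(t))$ satisfies $\m\approx\tanh(\by(t)+\beta\bA\m-\beta^2(1-q)\m)$, where $q$ is the constant used by the algorithm. See Proposition~\ref{prop:tap}.
\item[NGD finds any near-solution.] In the variable $\bu=\operatorname{arctanh}(\m)$, the NGD update is a contraction as soon as $\beta\|\bA\|_{\op}<1$. A single deterministic inequality, Lemma~\ref{lem:ngd}, then accounts for the initialization, the error in the field and the error in the TAP equations.
\end{description}
Since that inequality holds everywhere, the discretization error obeys a linear recursion. Neither the AMP iterates nor the TAP minimizer has to be studied.

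The algorithm, the planted model and the coupling with \eqref{eq:sde} come from \cite{EMS22}. The first step adapts classical spin glass arguments, credited where they appear, and much finer estimates for the same planted model can be found in \cite{DLSS26,DHMR26}. Our contribution is to show that the contraction reduces the theorem to a crude form of the TAP equations, and to give a brief derivation of that form.

Section~\ref{sec:main} recalls the algorithm and states the theorem. Section~\ref{sec:sl} records two facts about stochastic localization, and Section~\ref{sec:analysis} contains the proof.

\section{Main result}\label{sec:main}

\subsection{Approximating the mean of the Gibbs measure}

For $q\in[0,1]$, set
\begin{equation}\label{eq:J}
b=\beta^2(1-q)\,,\qquad \bJ=\beta\bA-b\bI_n\,.
\end{equation}
The TAP free energy of \cite{EMS22} enters the algorithm only through its gradient,
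\[
\nabla\FT(\m;\by,q)=\operatorname{arctanh}(\m)-\bJ\m-\by\,.
\]
Algorithm~\ref{alg:mean} is their estimator of $\m(\bA,\by)$. The NGD phase goes back to \cite{CFM23}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Mean estimation} \cite{EMS22}}\label{alg:mean}
\KwIn{$\bA$, $\by$, $q$, and parameters $(\beta,\eta,\KA,\KN)$}
$\hm^{-1}=\bz^0=\bm 0$\;
\For{$k=0,\dots,\KA-1$}{
$\hm^k=\tanh(\bz^k)$,\qquad $\bz^{k+1}=\by+\beta\bA\hm^k-\beta^2\big(1-\|\hm^k\|^2/n\big)\hm^{k-1}$\;
}
$\bu^0=\bz^{\KA}$\;
\For{$k=0,\dots,\KN-1$}{
$\bu^{k+1}=\bu^k-\eta\,\nabla\FT(\tanh(\bu^k);\by,q)$\;
}
\Return{$\hm(\bA,\by,q)=\tanh(\bu^{\KN})$}
\end{algorithm}

\subsection{Sampling via stochastic localization}

Let $G\sim\normal(0,1)$ and $F(\gamma)=\E\tanh^2(\gamma+\sqrt\gamma G)$. Define $q_*(\beta,t)$ as the limit of the sequence $q_0=0$, $q_{k+1}=F(t+\beta^2q_k)$. If $X$ is an independent uniform sign, then $\tanh(\gamma X+\sqrt\gamma G)=\E[X\,|\,\gamma X+\sqrt\gamma G]$. Hence the continuous function $F$ is nondecreasing, and the limit exists. The tower property also gives $F(\gamma)=\E\tanh(\gamma+\sqrt\gamma G)$. All we need about $q=q_*(\beta,t)\in[0,1]$ is the resulting identity
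\begin{equation}\label{eq:q}
q=\E\tanh(\gamma+\sqrt\gamma G)\,,\qquad\gamma=t+\beta^2q\,.
\end{equation}
As in \cite{EMS22}, the values $q_*(\beta,\ell\delta)$, which depend on neither $n$ nor $\bA$, are taken to be precomputed. The sampler is Algorithm~\ref{alg:sample}. Our proof allows any value $\bar q\in[0,1]$ in its last call to Algorithm~\ref{alg:mean}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Sampling} \cite{EMS22}}\label{alg:sample}
\KwIn{$\bA$ and parameters $(\beta,\eta,\KA,\KN,L,\delta)$}
$\hy_0=\bm 0$\;
\For{$\ell=0,\dots,L-1$}{
Draw a fresh $\bw_{\ell+1}\sim\normal(\bm 0,\bI_n)$\;
$\hy_{\ell+1}=\hy_\ell+\delta\,\hm\big(\bA,\hy_\ell,q_*(\beta,\ell\delta)\big)+\sqrt\delta\,\bw_{\ell+1}$\;
}
\Return{$\bx^{\alg}\in\{-1,+1\}^n$, drawn with independent coordinates and mean $\hm(\bA,\hy_L,\bar q)$}
\end{algorithm}

\subsection{Theoretical guarantee}

Write $\mu_{\bA}^{\alg}$ for the law of $\bx^{\alg}$ given $\bA$. The following is Theorem~2.1 of \cite{EMS22}, with the added freedom that $\eta$ and $\KA$ can be prescribed.

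\begin{theorem}\label{thm:main}
Fix $\eps>0$, $\beta_0<1/2$, $\eta\in(0,1/2]$ and $\KA\ge1$. There are $\KN$, $L$ and $\delta$, depending only on $(\eps,\beta_0,\eta)$, such that for every $\beta\in[0,\beta_0]$ Algorithm~\ref{alg:sample} satisfies
\[
W_{2,n}(\mu_{\bA}^{\alg},\mu_{\bA})\le\eps
\]
with probability $1-o_n(1)$ over $\bA\sim\GOE(n)$. Its running time is $O(n^2)$.
\end{theorem}

\begin{remark}
The choice $\KA=1$ gives $\bu^0=\by$, so the AMP phase can be dropped altogether. The hypothesis $\beta_0<1/2$ is needed only to apply Lemma~\ref{lem:ngd}. We do not recover the extension to $\beta<1$ in \cite{Cel24}.
\end{remark}

\subsection{Notation and standard facts}

The norm $\|\cdot\|$ is Euclidean, and scalar functions act on vectors coordinatewise. We rely only on textbook results: Gaussian integration by parts, the Paley--Zygmund inequality, L\'evy's characterization of Brownian motion, the convergence $\|\bA\|_{\op}\to2$ in probability for $\bA\sim\GOE(n)$, and the following two inequalities \cite{BLM13}.

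The Gaussian Poincar\'e inequality says that a $1$-Lipschitz function of a standard Gaussian vector has variance at most $1$. Hoeffding's lemma says that $\E e^{uS}\le e^{nu^2/2}$ for all $u\in\R$, if $S$ is a sum of at most $n$ independent $\pm1$ variables minus its mean. Combining the latter with $e^{a^2/2}=\E e^{aG}$ gives, for $\alpha\in[0,1)$ and $|c|\le1$,
\begin{equation}\label{eq:subg}
\E\exp\Big\{\frac{\alpha(S+c)^2}{2n}\Big\}\le\E\, e^{\alpha G^2/2+|G|}=:C_\alpha<\infty\,.
\end{equation}

\section{Properties of stochastic localization}\label{sec:sl}

In this section $\bA$ is fixed. We construct the process from a sample, as in \cite{EM22}. Draw $\bx\sim\mu_{\bA}$ and an independent standard Brownian motion $\bB$ in $\R^n$, and put
\begin{equation}\label{eq:y}
\by(t)=t\bx+\bB(t)\,,\qquad\m(t)=\m(\bA,\by(t))\,.
\end{equation}
Let $(\mathcal G_t)$ be the filtration generated by $\by$. The likelihood of the path up to time $t$, relative to Wiener measure, is $e^{\ip{\by(t)}{\bx}-nt/2}$. Thus $\m(t)=\E[\bx\,|\,\mathcal G_t]$, and $\m(t)$ is a martingale.

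Part (a) below is the innovation theorem of filtering \cite[Theorem 7.12]{LS77}. Telescoping as in part (b) is familiar from the analysis of diffusion models; see for instance \cite{BDDD24}.

\begin{lemma}\label{lem:sl}
(a) The process $\overline{\bB}(t)=\by(t)-\int_0^t\m(s)\,\de s$ is a standard Brownian motion.

(b) If $T=L\delta$, then $\displaystyle\sum_{\ell=0}^{L-1}\int_{\ell\delta}^{(\ell+1)\delta}\E\|\m(s)-\m(\ell\delta)\|\,\de s\le\sqrt{nT\delta}$.
\end{lemma}

\begin{proof}
For $s<t$, both $\by(t)-\by(s)$ and $\int_s^t\m(u)\,\de u$ have conditional mean $(t-s)\m(s)$ given $\mathcal G_s$. So $\overline{\bB}$ is a continuous martingale. It differs from $\bB$ by a process of finite variation, and L\'evy's characterization gives (a).

Let $d_\ell=\E\|\m((\ell+1)\delta)\|^2-\E\|\m(\ell\delta)\|^2$, so that $\sum_\ell d_\ell\le n$. Martingale increments are orthogonal, so the $\ell$-th integrand in (b) is at most $\sqrt{d_\ell}$. The sum is therefore at most $\delta\sum_\ell\sqrt{d_\ell}\le\delta\sqrt{Ln}=\sqrt{nT\delta}$.
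\end{proof}

\section{Analysis of the algorithm and proof of Theorem~\ref{thm:main}}\label{sec:analysis}

For $t\ge0$, take $q=q_*(\beta,t)$ in \eqref{eq:J}, and measure the error in the TAP equations by
\begin{equation}\label{eq:Delta}
\br(t)=\m(t)-\tanh\big(\by(t)+\bJ\m(t)\big)\,,\qquad\Delta_t(\bA)=\frac1{\sqrt n}\,\E\big[\|\br(t)\|\,\big|\,\bA\big]\,.
\end{equation}

\begin{proposition}\label{prop:tap}
Let $\beta\in[0,1)$, $t\ge0$ and $\bA\sim\GOE(n)$. Then $\Delta_t(\bA)\to0$ in probability.
\end{proposition}

Sections~\ref{sec:planted}--\ref{sec:cavity} prove this proposition. Section~\ref{sec:ngd} establishes the contraction, and Section~\ref{sec:proof} concludes.

If $t=0$, then $\by(t)=\m(t)=\bm 0$ by symmetry. If $\beta=0$, then $\m(t)=\tanh(\by(t))$. In both cases $\br(t)=\bm 0$. So in Sections~\ref{sec:planted}--\ref{sec:cavity} we fix $\beta\in(0,1)$ and $t>0$, write $q=q_*(\beta,t)$, and omit the argument $t$.

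\subsection{The planted model and contiguity}\label{sec:planted}

Under the planted law $\P_{\pl}$, the vector $\bx$ is uniform on $\{-1,+1\}^n$ and
\begin{equation}\label{eq:planted}
\bA=\frac\beta n\bx\bx^\top+\bW\,,\qquad\by=t\bx+\sqrt t\,\bg\,,
\end{equation}
where $\bx$, $\bW\sim\GOE(n)$ and $\bg\sim\normal(\bm 0,\bI_n)$ are independent. Given $\bx$, the density of $\bA$ with respect to $\GOE(n)$ is $e^{\beta\ip{\bx}{\bA\bx}/2-n\beta^2/4}$. Hence the marginal density of $\bA$ is
\[
Z=2^{-n}\sum_{\bs\in\{-1,+1\}^n}e^{\beta\ip{\bs}{\bA\bs}/2-n\beta^2/4}\,,
\]
and the law of $\bx$ given $\bA$ is $\mu_{\bA}$. In particular, given $\bA$, the pair $(\bx,\by)$ has the same law as $(\bx,\by(t))$ in \eqref{eq:y}.

To return from $\P_{\pl}$ to the GOE we need to know that $Z$ is rarely small. This follows from the limit theorem of \cite{ALR87}, but an argument of Talagrand \cite[Section 2.2]{Tal03} proves it in a few lines.

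\begin{lemma}\label{lem:Z}
For $\bA\sim\GOE(n)$, the sequence $1/Z$ is tight.
\end{lemma}

\begin{proof}
Write $\bA=(\bX+\bX^\top)/\sqrt{2n}$, where $\bX$ has i.i.d.\ standard Gaussian entries, and view $Z$ as a function of $\bX\in\R^{n^2}$. Expanding the squares, with $S$ a sum of $n$ independent uniform signs,
\[
\E Z=1\,,\qquad\E Z^2=\E\, e^{\beta^2S^2/(2n)}\,,\qquad\E\|\nabla Z\|^2=\E\Big[\frac{\beta^2S^2}{2n}\,e^{\beta^2S^2/(2n)}\Big]\,.
\]
By \eqref{eq:subg} with $\alpha\in(\beta^2,1)$, the last two quantities are at most some $C=C(\beta)$. The Paley--Zygmund and Markov inequalities show that the set $\mathcal S=\{Z\ge1/2,\ \|\nabla Z\|^2\le8C^2\}$ has probability at least $\frac1{4C}-\frac1{8C}=\frac1{8C}$.

On $\mathcal S$ we have $\|\nabla\log Z\|\le6C$. As $\log Z$ is convex, it follows that everywhere
\[
\log Z\ge-\log2-6C\,d(\bX)\,,
\]
where $d$ is the distance to $\mathcal S$. The function $d$ is $1$-Lipschitz and vanishes on $\mathcal S$, so $\P(\mathcal S)(\E d)^2\le\operatorname{Var}(d)\le1$. Thus $\E d\le\sqrt{8C}$, and the claim follows.
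\end{proof}

\subsection{Overlap concentration}\label{sec:overlap}

A prime will denote removal of the $n$-th coordinate, or of the $n$-th row and column. Under $\P_{\pl}$, the law of $\bx'$ given $(\bA',\by')$ is the cavity measure
\[
\nu(\bs)\propto\exp\Big\{\frac\beta2\ip{\bs}{\bA'\bs}+\ip{\by'}{\bs}\Big\}\,,\qquad\bs\in\{-1,+1\}^{n-1}\,.
\]
We control its overlap by the quadratic coupling method of Guerra and Toninelli \cite{GT02} and Lata{\l}a \cite[Section 1.4]{Tal11}. As in \cite{EK18}, the coupling is between a replica and the planted vector.

\begin{lemma}\label{lem:overlap}
Let $(\bA',\by')$ be drawn from $\P_{\pl}$, and let $\bs,\bt$ be independent samples from $\nu$. Then
\[
\E\Big(\frac1n\ip{\bs}{\bt}-q\Big)^2\le\frac{C(\beta)}n\,.
\]
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$ put $\gamma_\theta=t+(1-\theta)\beta^2q$, and consider the observations
\[
\bA_\theta=\frac{\sqrt\theta\beta}n\bx'\bx'^\top+\bW'\,,\qquad\by_\theta=\gamma_\theta\bx'+\sqrt{\gamma_\theta}\,\bg'\,.
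\]
The posterior law of $\bx'$ is proportional to $e^{H_\theta}$, where $H_\theta(\bs)=\frac{\sqrt\theta\beta}2\ip{\bs}{\bA_\theta\bs}+\ip{\by_\theta}{\bs}$. At $\theta=1$ it is $\nu$. Write $M=\ip{\bs}{\bx'}/n$ and $R=\ip{\bs}{\bt}/n$, and define
\[
\varphi(\theta,\lambda)=\E\log\sum_{\bs}\exp\Big\{H_\theta(\bs)+\frac{\lambda n}2(M-q)^2\Big\}\,.
\]
Let $\E_{\theta,\lambda}$ average over $(\bx',\bW',\bg')$ and over two independent samples $\bs,\bt$ from the Gibbs measure associated with this sum.

Given $\bx'$, the process $H_\theta$ is Gaussian, with mean $nf_\theta(M)$ and covariance $nf_\theta(R)$, where
\[
f_\theta(u)=\frac{\theta\beta^2}2u^2+\gamma_\theta u\,,\qquad\dot f(u):=\partial_\theta f_\theta(u)=\frac{\beta^2}2\big((u-q)^2-q^2\big)\,.
\]
Gaussian integration by parts gives, for $\theta\in(0,1)$,
\begin{align}
\partial_\theta\varphi&=n\,\E_{\theta,\lambda}\Big[\dot f(M)+\frac12\dot f\Big(\frac{n-1}n\Big)-\frac12\dot f(R)\Big]\nonumber\\
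&=c_n+\frac{n\beta^2}2\,\E_{\theta,\lambda}(M-q)^2-\frac{n\beta^2}4\,\E_{\theta,\lambda}(R-q)^2\,,\label{eq:interp}
\end{align}
where $c_n$ does not depend on $(\theta,\lambda)$.

We use \eqref{eq:interp} twice. Dropping its last term gives $\partial_\theta\varphi\le c_n+\beta^2\partial_\lambda\varphi$. Integrating along $\theta\mapsto(\theta,\lambda+(1-\theta)\beta^2)$, we get
\[
\varphi(1,\lambda)\le\varphi(0,\lambda+\beta^2)+c_n\,.
\]
When $\lambda=0$ the Gibbs measure is the posterior, so $M$ and $R$ have the same law (the Nishimori identity). Then \eqref{eq:interp} gives $\partial_\theta\varphi(\theta,0)\ge c_n$, that is,
\[
\varphi(1,0)\ge\varphi(0,0)+c_n\,.
\]
Take $\lambda=(1-\beta^2)/2$ and $\alpha=\lambda+\beta^2<1$. Subtracting the two bounds and using Jensen's inequality at both ends,
\[
\frac{\lambda n}2\,\E_{1,0}(M-q)^2\le\varphi(1,\lambda)-\varphi(1,0)\le\varphi(0,\alpha)-\varphi(0,0)\le\log\E_{0,0}\,e^{\alpha n(M-q)^2/2}\,.
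\]
Under $\E_{0,0}$ the $n-1$ signs $\sigma_ix_i$ are independent, and each has mean $q$ by \eqref{eq:q}. So \eqref{eq:subg}, with $S=\sum_{i<n}(\sigma_ix_i-q)$ and $c=-q$, bounds the right side by $\log C_\alpha$. Since $\E_{1,0}(R-q)^2=\E_{1,0}(M-q)^2$, the proof is complete.
\end{proof}

\subsection{The TAP equations}\label{sec:cavity}

We now put the last spin back, following the cavity method of \cite[Section 1.7]{Tal11}. In the planted model, the normalization of the Gibbs measure is also a likelihood ratio. It therefore cancels when errors are measured in $L^1$, and only a three-dimensional Gaussian integral remains.

\begin{proof}[Proof of Proposition~\ref{prop:tap}]
Let $\ba$ be the mean of $\nu$, and set
\[
\bxi=\beta(A_{jn})_{j<n}\,,\qquad h=y_n+\ip{\bxi}{\ba}\,,\qquad\zeta(\bs)=\ip{\bxi}{\bs-\ba}\,.
\]
Writing a configuration as $(\bs,s)$ with $s=\pm1$, we have
\[
\mu_{\bA,\by}(\bs,s)=\frac1\Lambda\,\nu(\bs)\,e^{s(h+\zeta(\bs))}\,,\qquad\Lambda=\sum_{\bs,s}\nu(\bs)\,e^{s(h+\zeta(\bs))}\,.
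\]
Consider the two functions
\[
U_1(s,h,\zeta)=s-\tanh h\,,\qquad U_2(s,h,\zeta)=\zeta-bs\,,
\]
and let $\overline U_j$ be the average of $U_j(s,h,\zeta(\bs))$ under $\mu_{\bA,\by}$. Then $\overline U_1=m_n-\tanh h$ and $\overline U_2=\ip{\bxi}{\m'-\ba}-bm_n$. Hence $(\by+\bJ\m)_n=h+\overline U_2+\beta A_{nn}m_n$, and
\begin{equation}\label{eq:rn}
|r_n|\le|\overline U_1|+|\overline U_2|+\beta|A_{nn}|\,.
\end{equation}
We claim that $\E_{\pl}|\overline U_j|\to0$ for $j=1,2$. Put $\Phi_j(h,\zeta)=\sum_{s=\pm1}U_j(s,h,\zeta)\,e^{s(h+\zeta)}$. For $\zeta\sim\normal(0,b)$ we have $\E e^{s\zeta}=e^{b/2}$ and $\E\zeta e^{s\zeta}=bs\,e^{b/2}$. Therefore
\begin{equation}\label{eq:zero}
\E_{\zeta\sim\normal(0,b)}\Phi_j(h,\zeta)=0\qquad\text{for all }h\in\R\,,\ j=1,2\,.
\end{equation}

Let $\P_0$ be the law under which $(\bA',\by')$ is as in the planted model, while $(\bxi,y_n)$ is an independent centered Gaussian vector with covariance $\diag(\beta^2/n,\dots,\beta^2/n,t)$. Under $\P_{\pl}$, given $(\bx,\bA',\by')$, this vector has the same covariance and has mean $x_n(\beta^2\bx'/n,\,t)$. The corresponding likelihood ratio is $e^{x_n(y_n+\ip{\bxi}{\bx'})-c}$, with $c=t/2+\beta^2(n-1)/(2n)\ge0$. Given $(\bA',\by')$, the vector $\bx'$ has law $\nu$ and $x_n$ is an independent uniform sign. Averaging over both, the density of $(\bA',\by',\bxi,y_n)$ under $\P_{\pl}$ with respect to $\P_0$ is $e^{-c}\Lambda/2\le\Lambda$. Consequently
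\begin{equation}\label{eq:CS}
\E_{\pl}|\overline U_j|\le\E_0\Big|\sum_{\bs}\nu(\bs)\,\Phi_j(h,\zeta(\bs))\Big|\le\Big(\E_0\big[\Phi_j(h,\zeta(\bs))\,\Phi_j(h,\zeta(\bt))\big]\Big)^{1/2}\,,
\end{equation}
where in the last expression $\bs,\bt$ are independent samples from $\nu$.

Under $\P_0$, given $(\bA',\by',\bs,\bt)$, the triple $(h,\zeta(\bs),\zeta(\bt))$ is a centered Gaussian vector with covariance
\[
\Sigma_n=\diag(t,0,0)+\frac{\beta^2}n\operatorname{Gram}(\ba,\ \bs-\ba,\ \bt-\ba)\,.
\]
By Lemma~\ref{lem:overlap}, $\ip{\bs}{\bt}/n\to q$ in $L^2$. The same then holds for its conditional expectations $\ip{\bs}{\ba}/n$, $\ip{\bt}{\ba}/n$ and $\|\ba\|^2/n$. So the bounded matrices $\Sigma_n$ converge in probability to $\diag(t+\beta^2q,\,b,\,b)$.

The function $\Phi_j$ is continuous and grows at most exponentially. The conditional expectation of the product in \eqref{eq:CS} is therefore a continuous function of $\Sigma_n$. At the limit the three variables are independent, and this function vanishes by \eqref{eq:zero}. Bounded convergence proves the claim.

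By \eqref{eq:rn}, $\E_{\pl}|r_n|\to0$. The coordinates of $\br$ are exchangeable and bounded by $2$, so for $\bA\sim\GOE(n)$,
\[
\E\big[Z\Delta_t(\bA)\big]=\frac1{\sqrt n}\,\E_{\pl}\|\br\|\le\big(\E_{\pl}\,r_n^2\big)^{1/2}\le\big(2\,\E_{\pl}|r_n|\big)^{1/2}\to0\,.
\]
Since $1/Z$ is tight by Lemma~\ref{lem:Z}, we conclude that $\Delta_t(\bA)\to0$ in probability.
\end{proof}

\subsection{Natural gradient descent}\label{sec:ngd}

The next lemma is deterministic. Contraction estimates of this type are well known for Hopfield networks; see for instance \cite{CGD23}. The point here is that the Onsager term $-b\tanh(\bu)$ acts coordinatewise and has a favorable sign, so that the damping absorbs it.

\begin{lemma}\label{lem:ngd}
Let $\beta\le1/2$, $\eta\in(0,1/2]$, $\KA\ge1$ and $q\in[0,1]$. Suppose that $\beta\|\bA\|_{\op}\le1-\kappa$ for some $\kappa\in(0,1]$. Run Algorithm~\ref{alg:mean} on $(\bA,\hy,q)$, for an arbitrary $\hy\in\R^n$.

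(a) For all $k$, $\|\bu^k-\hy\|\le2\sqrt n$.

(b) For all $\by\in\R^n$ and $\m\in[-1,1]^n$, setting $\br=\m-\tanh(\by+\bJ\m)$,
\[
\|\hm(\bA,\hy,q)-\m\|\le\frac{\|\hy-\by\|+3\|\br\|}\kappa+4e^{-\eta\kappa\KN}\sqrt n\,.
\]
\end{lemma}

\begin{proof}
We have $\|\bJ\|_{\op}\le\beta\|\bA\|_{\op}+\beta^2\le2$, and the NGD update reads
\begin{equation}\label{eq:ngd}
\bu^{k+1}=(1-\eta)\bu^k+\eta\big(\hy+\bJ\tanh(\bu^k)\big)\,.
\end{equation}
The last AMP step gives $\|\bu^0-\hy\|\le(\beta\|\bA\|_{\op}+\beta^2)\sqrt n\le2\sqrt n$. Part (a) follows from \eqref{eq:ngd} by induction.

For (b), let $\bv=\by+\bJ\m$. Since $\m=\tanh(\bv)+\br$,
\[
\bv=(1-\eta)\bv+\eta\big(\by+\bJ\tanh(\bv)+\bJ\br\big)\,.
\]
Let $\be^k=\bu^k-\bv$, and write $\tanh(\bu^k)-\tanh(\bv)=\bD_k\be^k$, where $\bD_k$ is diagonal with entries in $[0,1]$. Subtracting the last display from \eqref{eq:ngd},
\[
\be^{k+1}=\big[(1-\eta)\bI_n-\eta b\bD_k\big]\be^k+\eta\beta\bA\bD_k\be^k+\eta\big(\hy-\by-\bJ\br\big)\,.
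\]
The matrix in brackets is diagonal with entries in $[0,1-\eta]$, because $0\le\eta b\le1-\eta$. Hence
\[
\|\be^{k+1}\|\le(1-\eta\kappa)\|\be^k\|+\eta\kappa\rho\,,\qquad\rho:=\frac{\|\hy-\by\|+2\|\br\|}\kappa\,.
\]
By (a), $\|\be^0\|\le\|\bu^0-\hy\|+\|\hy-\by\|+\|\bJ\m\|\le\rho+4\sqrt n$. So $\|\be^k\|\le\rho+4(1-\eta\kappa)^k\sqrt n$ for all $k$. Finally, $\|\tanh(\bu^k)-\m\|\le\|\be^k\|+\|\br\|$.
\end{proof}

\subsection{Discretization and proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\le1$ and $\beta_0>0$. Set $\kappa=1/2-\beta_0$ and $T=64/\eps^4$. Choose $L$, $\delta=T/L$ and $\KN$ such that
\begin{equation}\label{eq:params}
e^{T/\kappa}\sqrt{T\delta}\le\frac13\,,\qquad4Te^{T/\kappa}e^{-\eta\kappa\KN}\le\frac13\,.
\end{equation}
These choices do not involve $n$ or $\beta$. The running time is dominated by $(L+1)(\KA+\KN)$ matrix--vector products, and so is $O(n^2)$.

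Fix $\beta\le\beta_0$ and let $\Delta=\max_{\ell<L}\Delta_{\ell\delta}(\bA)$. Since $2\beta_0<1-\kappa$, the limit $\|\bA\|_{\op}\to2$ and Proposition~\ref{prop:tap} show that, with probability $1-o_n(1)$,
\begin{equation}\label{eq:good}
\beta\|\bA\|_{\op}\le1-\kappa\,,\qquad\frac{3T}\kappa\,e^{T/\kappa}\Delta\le\frac13\,.
\end{equation}
Fix such an $\bA$. All expectations below are conditional on it.

Take $\bx\sim\mu_{\bA}$ and $\by(t)$ as in \eqref{eq:y}. By Lemma~\ref{lem:sl}(a), we may run Algorithm~\ref{alg:sample} with $\sqrt\delta\,\bw_{\ell+1}=\overline{\bB}((\ell+1)\delta)-\overline{\bB}(\ell\delta)$, using fresh randomness for the rounding. This couples $\bx^{\alg}\sim\mu_{\bA}^{\alg}$ with $\bx$. The noise cancels in the difference of the two paths:
\[
\hy_{\ell+1}-\by((\ell+1)\delta)=\hy_\ell-\by(\ell\delta)+\int_{\ell\delta}^{(\ell+1)\delta}\Big[\hm\big(\bA,\hy_\ell,q_*(\beta,\ell\delta)\big)-\m(s)\Big]\de s\,.
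\]
Let $\mathcal E_\ell=\E\|\hy_\ell-\by(\ell\delta)\|/\sqrt n$, so that $\mathcal E_0=0$. Lemma~\ref{lem:ngd}(b), applied with $\by=\by(\ell\delta)$ and $\m=\m(\ell\delta)$, gives
\[
\mathcal E_{\ell+1}\le\Big(1+\frac\delta\kappa\Big)\mathcal E_\ell+\delta\Big(\frac{3\Delta}\kappa+4e^{-\eta\kappa\KN}\Big)+\frac1{\sqrt n}\int_{\ell\delta}^{(\ell+1)\delta}\E\|\m(s)-\m(\ell\delta)\|\,\de s\,.
\]
Iterating, and using Lemma~\ref{lem:sl}(b) together with \eqref{eq:params} and \eqref{eq:good},
\[
\mathcal E_L\le e^{T/\kappa}\Big(\frac{3T\Delta}\kappa+4Te^{-\eta\kappa\KN}+\sqrt{T\delta}\Big)\le1\,.
\]

It remains to round. Let $\tanh(\bu)$ be the output of the last call to Algorithm~\ref{alg:mean}. By Lemma~\ref{lem:ngd}(a),
\[
\E\|\bu-T\bx\|\le\E\|\bu-\hy_L\|+\E\|\hy_L-\by(T)\|+\E\|\bB(T)\|\le(3+\sqrt T)\sqrt n\,.
\]
For every real $z$ we have $T\le e^{2z}+|z-T|\le(1+e^{2z})(1+|z-T|)$, and so
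\[
1-\tanh z=\frac2{1+e^{2z}}\le\frac2T\big(1+|z-T|\big)\,.
\]
Applying this with $z=x_iu_i$, for which $|z-T|=|u_i-Tx_i|$, we obtain
\[
\frac1n\E\|\bx^{\alg}-\bx\|^2=\frac2n\sum_{i=1}^n\E\big[1-\tanh(x_iu_i)\big]\le\frac4T\Big(1+\frac{\E\|\bu-T\bx\|}{\sqrt n}\Big)\le\frac{4(4+\sqrt T)}T\le\frac8{\sqrt T}=\eps^2\,.
\]
Thus $W_{2,n}(\mu_{\bA}^{\alg},\mu_{\bA})\le\eps$ whenever \eqref{eq:good} holds.
\end{proof}

\end{document}
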